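\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A Short Proof that Maximal Subgroups of Infinite Index in Thompson's Group $F$ are Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golan Polak proved that a maximal subgroup of infinite index in Thompson's group $F$ is always closed, and that a subgroup which maps onto the abelianization of $F$ and whose closure contains $[F,F]$ is all of $F$. We give a short proof which uses only the standard properties of $[F,F]$. A transfer homomorphism replaces the analysis of tree-diagrams, and the earlier solution of the generation problem in $F$ is not needed. The argument also applies to the Higman--Thompson groups $F_n$.
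\end{abstract}

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ which have slopes in $2^{\Z}$ and finitely many breakpoints, all in the set $\D=\Z[\frac12]\cap(0,1)$ of dyadic fractions.

The first maximal subgroups of infinite index in $F$ were found by Savchuk \cite{Sav}; they are the stabilizers of points of $(0,1)$. Golan and Sapir \cite{GS} found others, and most later examples were obtained with the help of the \emph{core} of a subgroup $H\le F$, an automaton modeled on the Stallings core in a free group. The elements accepted by the core form the \emph{closure} $\Cl(H)$. By \cite[Theorem 5.6]{G1}, these are the functions in $F$ which can be assembled from finitely many pieces of functions in $H$. One calls $H$ \emph{closed} if $H=\Cl(H)$. Our purpose is to give a simple proof of the main theorem of \cite{G2}.

\begin{Theorem}[{\cite[Theorem 1.1]{G2}}]\label{thm:max}
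If $M$ is a maximal subgroup of infinite index in $F$, then $M$ is closed.
\end{Theorem}

As in \cite{G2}, it is deduced from a criterion for generating $F$.

\begin{Theorem}[{\cite[Theorem 1.3]{G2}}]\label{thm:gen}
A subgroup $H\le F$ is equal to $F$ if and only if $H[F,F]=F$ and $[F,F]\le\Cl(H)$.
\end{Theorem}

We also prove the most general form of the criterion given in \cite{G2}. Here $\pi_{\ab}\colon F\to\Z^2$ is the abelianization map.

\begin{Theorem}[{\cite[Theorem 3.12]{G2}}]\label{thm:main}
Let $H\le F$. If $[F,F]\le \Cl(H)$ and $\pi_{\ab}(H)=p\Z\times q\Z$ for some integers $p,q\ge0$, then $H=\Cl(H)=H[F,F]$.
\end{Theorem}

The proof in \cite{G2} has two layers. The first is \cite[Theorem 1.3]{G1}: if $[F,F]\le\Cl(H)$, and some element of $H$ fixes a dyadic fraction and has slopes $1$ and $2$ on its two sides, then $[F,F]\le H$. The second is the construction of such an element. It combines further results of \cite{G1} with a count over consecutive branches of a carefully chosen tree-diagram. Recently Golan \cite{G3} showed that $[F,F]\le\Cl(H)$ implies $[F,F]\le H$ with no assumption on $\pi_{\ab}(H)$. Her proof keeps the first layer, and the second uses the nontriviality of certain groups of Fibonacci type. We do not reprove that extension.

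The proof below uses neither layer. An element of $\Cl(H)$ agrees locally with elements of $H$ outside a finite set. The failure at each point of that set is measured in an abelian group, and the sum of the failures is a homomorphism on $\Cl(H)$. This homomorphism kills $H$ and $[F,F]$, so it is zero. Since any single failure can be isolated by splicing two elements of $H$, there are no failures at all. One conjugation then merges overlapping local agreements, and it follows that $H\cap[F,F]$ is normal in the simple group $[F,F]$.

Several ingredients have appeared before. The homomorphism is a version of the classical transfer, and is an instance of the map by which Belk, Hyde and Matucci \cite{BHM} compute the abelianization of a finite germ extension. We use it in the opposite direction: the abelianization is known, and it forces the extension to be trivial. The target is $\Z^2$ modulo the group of pairs of slopes denoted $\mathcal S_H$ in \cite{G1,G2}. The absence of fixed points in Lemma \ref{lem:move} and Proposition \ref{pro:move} goes back to \cite[Section 7]{G1}, and its use for enlarging an interval on which a function is trivial is also due to Golan; see \cite[Lemmas 2.2 and 3.2]{G3}. We prove all of these ingredients here.

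\vskip.2cm

\textbf{Organization:} Section \ref{sec:pre} fixes notation. Section \ref{sec:main} contains the whole proof of Theorems \ref{thm:max} and \ref{thm:gen}, and of Theorem \ref{thm:main} for $p\ne0$. Section \ref{sec:zero} supplies the one additional fact required when $p=0$. Section \ref{sec:final} records two by-products.

\section{Preliminaries on $F$}\label{sec:pre}

\subsection{$F$ and its derived subgroup}

We compose from right to left, so that $fg(x)=f(g(x))$, and we write $F'=[F,F]$. A function is \emph{supported} in an interval if it is the identity outside it. For $H\le F$ and $c\in(0,1)$, let $H_{[0,c]}$ be the group of elements of $H$ supported in $[0,c]$. These groups increase with $c$, and $hH_{[0,c]}h^{-1}=H_{[0,h(c)]}$ for $h\in H$.

For a finite binary word $u$, let $[u]$ be the closed interval of numbers having a binary expansion which begins with $u$. A function has the \emph{pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. If $f\in F$, then $f$ has a pair of branches $u\to v$ for every sufficiently long $u$. We use the following standard facts (see \cite{CFP}).
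\begin{enumerate}
\item[(F1)] The map $\pi_{\ab}(f)=(\log_2f'(0^+),\log_2f'(1^-))$ is a homomorphism of $F$ onto $\Z^2$ with kernel $F'$.
\item[(F2)] The group $F'$ is simple and non-abelian. In particular, it is perfect.
\item[(F3)] If each of $u,v$ contains both digits, then some element of $F'$ has the pair of branches $u\to v$. In particular, $F'$ is transitive on $\D$ and all its orbits in $(0,1)$ are dense.
\end{enumerate}

\subsection{Closed subgroups of $F$}

Let $H\le F$. A function is \emph{piecewise-$H$} if its domain can be cut at finitely many dyadic fractions so that on each closed piece it agrees with an element of $H$. We take $\Cl(H)$ to be the set of piecewise-$H$ functions in $F$. It is a group which contains $H$ and has the same orbits as $H$.

\begin{Remark}
To read our theorems with the automaton definition of the closure, one only needs the group accepted by the core to lie between $H$ and $\Cl(H)$. This is the easy part of \cite[Theorem 5.6]{G1}. The core is built from reduced tree-diagrams of generators of $H$ by identifying the roots and the paired leaves, and then folding: corresponding children of identified vertices are identified, and so are vertices whose corresponding children are identified. It accepts $f$ if, for each pair of branches $u\to v$ of the reduced diagram of $f$, the words $u$ and $v$ lead from the root to the same vertex. By construction it accepts $H$.

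Write $u\approx v$ if the increasing linear map of $[u]$ onto $[v]$ is piecewise-$H$. This is an equivalence relation, and $u\approx v$ holds if and only if $u0\approx v0$ and $u1\approx v1$. Label each vertex of each tree by the class of its word. All the identifications respect these labels, so words leading to the same vertex of the core are equivalent. Hence accepted functions are piecewise-$H$.
\end{Remark}

\begin{Lemma}\label{lem:basic}
Let $H\le F$ be such that $F'\le\Cl(H)$.
\begin{enumerate}
\item[$(1)$] $H$ is transitive on $\D$ and all its orbits in $(0,1)$ are dense.
\item[$(2)$] $H\cap F'$ is nontrivial.
\item[$(3)$] If $\pi_{\ab}(H)=p\Z\times q\Z$, then $\Cl(H)=HF'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from (F3). Some element of $F'$ has the pair of branches $01\to010$, so some $h\in H$ fixes $\frac14$ and has slope $\frac12$ to its right. If $H$ were abelian, $h$ would fix the dense orbit of $\frac14$ pointwise, which is impossible. Hence $1\ne[H,H]\le H\cap F'$, proving (2). For (3), an element $f\in\Cl(H)$ agrees with an element of $H$ near $0$ and with an element of $H$ near $1$. So $\pi_{\ab}(f)\in p\Z\times q\Z=\pi_{\ab}(H)$, that is, $f\in HF'$. The other inclusion holds by assumption.
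\end{proof}

\section{The generation criterion and maximal subgroups of $F$}\label{sec:main}

The three theorems follow quickly from the next statement.

\begin{Proposition}\label{pro:main}
Let $H\le F$ be such that $F'\le\Cl(H)$ and $\pi_{\ab}(H)=p\Z\times q\Z$. Then for every $f\in\Cl(H)$ and $a\in(0,1)$, some element of $H$ agrees with $f$ on $[a,1]$.
\end{Proposition}

We begin with a local version. Call $f\in\Cl(H)$ \emph{regular} at $x\in(0,1)$ if it agrees with an element of $H$ on a two-sided neighborhood of $x$. By the definition of $\Cl(H)$, this can fail only at finitely many points, all of them in $\D$.

\begin{Lemma}\label{lem:germ}
If $\Cl(H)=HF'$, then every $f\in\Cl(H)$ is regular at every $\alpha\in(0,1)$.
\end{Lemma}

\begin{proof}
We may assume that $\alpha\in\D$. Let $h_1,h_2\in H$ agree with $f$ on a left and on a right neighborhood of $\alpha$, respectively. The function equal to $h_1$ on $[0,\alpha]$ and to $h_2$ on $[\alpha,1]$ lies in $\Cl(H)$ and agrees with $f$ near $\alpha$. Replacing $f$ by it, we may assume that $f$ is regular at every point other than $\alpha$.

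Let $\Stab(\alpha)$ be the stabilizer of $\alpha$ in $F$, and consider the homomorphism
$$\sigma\colon\Stab(\alpha)\to\Z^2,\qquad \sigma(g)=(\log_2g'(\alpha^-),\log_2g'(\alpha^+)).$$
Two elements have the same image if and only if they agree near $\alpha$. Put
$$A=\Z^2/\sigma(H\cap\Stab(\alpha)).$$
Let $O$ be the orbit of $\alpha$ under $H$, which is also its orbit under $\Cl(H)$. For each $x\in O$ choose $t_x\in H$ with $t_x(\alpha)=x$. For $g\in\Cl(H)$ and $x\in O$, let $\delta(g,x)$ be the image of $\sigma(t_{g(x)}^{-1}\,g\,t_x)$ in $A$. Then
\begin{enumerate}
\item[(a)] $\delta(g,x)=0$ if and only if $g$ is regular at $x$;
\item[(b)] $\delta(g_1g_2,x)=\delta(g_1,g_2(x))+\delta(g_2,x)$.
\end{enumerate}
Indeed, both conditions in (a) say that $t_{g(x)}^{-1}gt_x$ agrees near $\alpha$ with an element of $H$, and (b) holds because $\sigma$ is a homomorphism. By (a), the sum
$$\tau(g)=\sum_{x\in O}\delta(g,x)$$
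has finitely many nonzero terms. Since $\Cl(H)$ permutes $O$, (b) shows that $\tau\colon\Cl(H)\to A$ is a homomorphism. It vanishes on $H$ by (a), and on $F'$ because $F'$ is perfect and $A$ is abelian. Hence it vanishes on $HF'=\Cl(H)$. In particular $0=\tau(f)=\delta(f,\alpha)$, so $f$ is regular at $\alpha$.
\end{proof}

\begin{Lemma}\label{lem:move}
Let $H\le F$ have dense orbits in $(0,1)$ and contain an element $g$ with $g'(0^+)\neq1$ and $g'(1^-)=1$. Then for a dense set of $c\in(0,1)$, the group $H_{[0,c]}$ has no fixed point in $(0,c)$.
\end{Lemma}

\begin{proof}
The set of such $c$ is $H$-invariant, so it is enough to find one. Let $c$ be the least number such that $g\in H_{[0,c]}$, and let $K=H_{[0,c]}$. As $g$ moves all small positive numbers, $K$ has a least positive fixed point $m\le c$. Suppose that $m<c$. The points of $(m,c)$ moved by $g$ form a nonempty open set, so one of them is $h(m)$ for some $h\in H$. The least positive fixed point of $L=hKh^{-1}=H_{[0,h(c)]}$ is $h(m)$. Thus $L$ does not fix $m$, so $L\not\le K$; and $K$ does not fix $h(m)$, so $K\not\le L$. This is absurd, since the groups $H_{[0,t]}$ form a chain. Hence $m=c$.
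\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:main}]
By Lemmas \ref{lem:basic} and \ref{lem:germ}, $f$ is regular at every point of $(0,1)$. Moreover,
\begin{equation}\tag{$*$}\label{star}
H_{[0,c]}\text{ has no fixed point in }(0,c)
\end{equation}
for a dense set of $c$. If $p\ne0$, this is Lemma \ref{lem:move}, applied to $g\in H$ with $\pi_{\ab}(g)=(p,0)$. If $p=0$, a case not needed for Theorems \ref{thm:max} and \ref{thm:gen}, it is Proposition \ref{pro:move} below.

Let $s$ be the infimum of the numbers $a\in(0,1)$ such that $f$ agrees on $[a,1]$ with an element of $H$. Such numbers exist because $f$ is piecewise-$H$. Suppose that $s>0$. Since $f$ is regular at $s$, there are $0<a<s<b<c<1$, with $c$ satisfying \eqref{star}, and $h_0,h_1\in H$ such that
$$f=h_0\ \text{ on }[a,c]\qquad\text{and}\qquad f=h_1\ \text{ on }[b,1].$$
The infimum of the orbit of $b$ under $H_{[0,c]}$ is fixed by that group, so it is $0$. Choose $k\in H_{[0,c]}$ with $k(b)<a$. The element $h=h_0^{-1}h_1$ is the identity on $[b,c]$. Hence $khk^{-1}$ is the identity on $[k(b),c]\supseteq[a,c]$, and it agrees with $h$ on $[c,1]$. So the element $h_0khk^{-1}$ of $H$ agrees with $h_0$ on $[a,c]$ and with $h_1$ on $[c,1]$. It therefore agrees with $f$ on $[a,1]$, contradicting $a<s$. Hence $s=0$.
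\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\in H\cap F'$ and $f\in F'$. Choose $a\in(0,1)$ such that $g$ is supported in $[a,1]$, and, by Proposition \ref{pro:main}, choose $h\in H$ which agrees with $f$ on $[a,1]$. Then $fgf^{-1}=hgh^{-1}\in H\cap F'$. So $H\cap F'$ is normal in $F'$, and it is nontrivial by Lemma \ref{lem:basic}(2). By simplicity $F'\le H$, and Lemma \ref{lem:basic}(3) gives $H=HF'=\Cl(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The conditions are clearly necessary. If they hold, then Theorem \ref{thm:main} applies with $p=q=1$, and $H=HF'=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
A maximal subgroup of an abelian group has prime index, so $M$ does not contain $F'$. By maximality, $MF'=F$. Since $M\neq F$, Theorem \ref{thm:gen} shows that $\Cl(M)\ne F$. By maximality again, $\Cl(M)=M$.
\end{proof}

\section{The case $p=0$}\label{sec:zero}

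When $p=0$, the element $g$ of Lemma \ref{lem:move} is not available, and we use the following instead.

\begin{Proposition}\label{pro:move}
Let $H\le F$ be such that $F'\le\Cl(H)$. Then for every $c\in(0,1)$, the group $H_{[0,c]}$ has no fixed point in $(0,c)$.
\end{Proposition}

This statement and the two lemmas below are known from \cite[Section 7]{G1} (see also \cite[Section 2]{G2}, and \cite{BMRT} for minimal groups with compactly supported elements in general). We give direct proofs, which are independent of Section \ref{sec:main}.

Throughout this section $F'\le\Cl(H)$. Note that
\begin{equation}\tag{$**$}\label{dag}
\text{for every $d\in\D$, some $g\in H_{[0,d]}$ moves all points of an interval $(d',d)$, $d'<d$.}
\end{equation}
Indeed, this is true when $d$ is the last breakpoint of a nontrivial element of $H\cap F'$, and $H$ is transitive on $\D$.

\begin{Lemma}\label{lem:compress}
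Let $0<a<b<1$ and let $J\subseteq(0,1)$ be a nonempty open interval. Then some element of $H$ maps $[a,b]$ into $J$.
\end{Lemma}

\begin{proof}
Let $Y$ be the set of $y\in(0,b]$ such that some element of $H$ maps $[y,b]$ into $J$. Since the orbit of $b$ is dense and $J$ is open, $Y=(s,b]$ for some $0\le s<b$. Suppose that $s>0$. Take $d',d\in J$ and $g$ as in \eqref{dag}, and take $h\in H$ with $h(s)\in(d',d)$. Since $s\notin Y$, we have $h(b)>d$. So $h^{-1}gh$ fixes $b$ and moves $s$. This element or its inverse maps $[s,b]$ onto an interval $[y,b]$ with $y\in Y$. Then $s\in Y$, a contradiction.
\end{proof}

Write $v\sim w$ if some element of $H$ has the pair of branches $v\to w$. This is an equivalence relation, and $v\sim w$ implies $vs\sim ws$ for every word $s$.

\begin{Lemma}\label{lem:words}
There is a word $u$ such that all words with prefix $u$ are equivalent.
\end{Lemma}

\begin{proof}
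Call a pair $(u,n)$ \emph{good} if $vs\sim ws$ for all words $v,w$ with prefix $u$ and all words $s$ of length $n$. We need a good pair with $n=0$.

Let $u=01$. The elements of $F'$ with the pairs of branches $u\to u0$ and $u\to u1$ given by (F3) are piecewise-$H$. So there is $n$ such that $us\sim u0s$ and $us\sim u1s$ whenever $|s|\ge n$. For any word $r$, deleting its letters one at a time from the left gives $urs\sim us$ for such $s$. Hence $(01,n)$ is good.

It remains to show that if $(u,n)$ is any good pair with $n\geq1$, then $(u0,n-1)$ is good. By Lemmas \ref{lem:basic}(2) and \ref{lem:compress}, there is a nontrivial $g\in H$ supported in $[u]$. Let $v$ be a longest word with prefix $u$ such that $g$ has no pair of branches of the form $v\to w$. It exists because $u$ has this property and sufficiently long words do not. Then $g$ has pairs of branches $v0\to w_0$ and $v1\to w_1$, and $u$ is a proper prefix of $w_0$ and of $w_1$. If $w_0=w0$ and $w_1=w'1$ for some words $w,w'$, then $[w]$ and $[w']$ have the same midpoint, so $w=w'$ and $g$ has the pair of branches $v\to w$. This is excluded, so $w_0$ ends in $1$ or $w_1$ ends in $0$. In either case,
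$$y0\sim z1\quad\text{for some words $y,z$ with prefix $u$.}$$
Now let $|s|=n-1$. As $(u,n)$ is good, every word $x$ with prefix $u$ satisfies $x0s\sim y0s$ and $x1s\sim z1s\sim y0s$. Each word with prefix $u0$ is of the form $x0$ or $x1$ for such an $x$. So $(u0,n-1)$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:move}]
Given $0<y<c<1$, we look for an element of $H_{[0,c]}$ which moves $y$. Let $u$ be as in Lemma \ref{lem:words}. The problem is invariant under conjugation in $H$, so by Lemma \ref{lem:compress} we may assume that $[y,c]\subseteq[u]$. Choose a word $v$ with prefix $u$ such that $y\in[v]$ and the right endpoint $d$ of $[v]$ satisfies $y<d\le c$. Some $h\in H$ has the pair of branches $v\to v1$. It fixes $d$, and $h^n(y)$ tends to $d$ from below. Let $g\in H_{[0,d]}$ be as in \eqref{dag}. For large $n$, the element $h^{-n}gh^n\in H_{[0,d]}\le H_{[0,c]}$ moves $y$.
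\end{proof}

\section{Final Remarks}\label{sec:final}

\begin{Remark}
The same argument recovers \cite[Theorem 1.3]{G1}. Suppose that $F'\le\Cl(H)$ and that, for some $\alpha\in\D$, the group $\sigma(H\cap\Stab(\alpha))$ contains $(1,0)$ or $(0,1)$. Since $F'\le\Cl(H)$, this group projects onto each coordinate of $\Z^2$, so $A=0$. As $O=\D$, property (a) in the proof of Lemma \ref{lem:germ} shows that all elements of $\Cl(H)$ are regular everywhere. With Proposition \ref{pro:move}, the proofs of Proposition \ref{pro:main} and Theorem \ref{thm:main} then give $F'\le H$.
\end{Remark}

The Higman--Thompson group $F_n$, and the closure of its subgroups, are defined as above with slopes in $n^{\Z}$ and with $\Z[\frac1n]$ in place of $\Z[\frac12]$. Golan and E.~Sapir \cite{GE} give four conditions which together imply that a subgroup is equal to $F_n$, and ask whether the last two can be dropped, as they can for $n=2$. The proof in Section \ref{sec:main} shows that they can.

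\begin{Theorem}
Let $n\ge2$ and $H\le F_n$. If $H[F_n,F_n]=F_n$ and $[F_n,F_n]\le\Cl(H)$, then $H=F_n$. Consequently, maximal subgroups of infinite index in $F_n$ are closed.
\end{Theorem}

\begin{proof}
We have $\Cl(H)=F_n$, so the orbits of $H$ in $(0,1)$ are those of $F_n$, which are dense. The proof of Lemma \ref{lem:germ} applies with $\log_n$ in place of $\log_2$. Here $\tau$ is defined on all of $F_n$, so it kills $[F_n,F_n]$ as well as $H$. The homomorphism $f\mapsto(\log_nf'(0^+),\log_nf'(1^-))$ maps $F_n$, and therefore $H$, onto $\Z^2$. So the proofs of Lemma \ref{lem:move} and of Proposition \ref{pro:main} for $p=1$ apply unchanged: every $f\in F_n$ agrees with an element of $H$ on any given interval $[a,1]$, $a>0$.

As in the proof of Theorem \ref{thm:main}, the elements of $H$ which are the identity near $0$ then form a normal subgroup of $F_n$. It is nontrivial, since it contains an element with image $(0,1)$. Every nontrivial normal subgroup of $F_n$ contains $[F_n,F_n]$ \cite[Section 4]{B}, so $H=H[F_n,F_n]=F_n$. The last assertion follows as in the proof of Theorem \ref{thm:max}.
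\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} J. Belk, J. Hyde and F. Matucci, \emph{Finite germ extensions}, arXiv:2407.03149.

\bibitem{B} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{BMRT} J. Brum, N. Matte Bon, C. Rivas and M. Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) 42 (1996), 215--256.

\bibitem{G3} G. Golan, \emph{The core recognizes the normal subgroups of Thompson's group $F$}, arXiv:2612.51163.

\bibitem{G1} G. Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. 292 (2023), no. 1451; arXiv:1608.02572.

\bibitem{G2} G. Golan Polak, \emph{On maximal subgroups of Thompson's group $F$}, Groups Geom. Dyn. 19 (2025), 797--860; arXiv:2209.03244.

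\bibitem{GE} G. Golan and E. Sapir, \emph{On the generation problem in Thompson's groups $F_n$}, arXiv:2606.00863.

\bibitem{GS} G. Golan and M. Sapir, \emph{On subgroups of R. Thompson's group $F$}, Trans. Amer. Math. Soc. 369 (2017), 8857--8878.

\bibitem{Sav} D. Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata 175 (2015), 355--372.

\end{thebibliography}

\end{document}
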